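\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\BK{{\mathbb K}}
\def\amp{\operatorname{amp}}
\def\Ass{\operatorname{Ass}}
\def\D{\operatorname{D}}
\def\Dc{\D^{\operatorname{c}}}
\def\depth{\operatorname{depth}}
\def\Dfgm{\D^{\operatorname{fg}}_{-}}
\def\Dfgb{\D^{\operatorname{fg}}_{\operatorname{b}}}
\def\dim{\operatorname{Kdim}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\H{\operatorname{H}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\LT{\stackrel{\operatorname{L}}{\otimes}}
\def\opp{\operatorname{o}}
\def\pd{\operatorname{pd}}
\def\RG{\operatorname{R}\!\Gamma}
\def\RHom{\operatorname{RHom}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
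\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Example}[Lemma]{Example}

\begin{document}
\setlength{\parskip}{6pt}

\title[Sharp amplitude inequalities]
{Sharp amplitude inequalities over noncommutative Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen proved that $\amp L \geq \amp R$ for each non-zero compact DG module $L$ over a chain DGA $R$ with finitely generated homology, provided that a local noetherian ground ring surjects onto $\H_0(R)$.

This paper removes the ground ring, asking only that $\H_0(R)$ be local noetherian and central in $\H(R)$, and adds a non-negative term to the right hand side. Without centrality, the optimal inequality for local DGAs over a ground ring of dimension $d \geq 2$ turns out to be $\amp L \geq \amp R - (d-2)$.

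An amplitude inequality for torsion DG modules is also proved. It needs no noetherian or finite generation hypotheses on the homology in positive characteristic, and it fails in characteristic zero.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The amplitude of a Differential Graded (DG) module $M$ is the distance between its extreme non-zero homology groups,
\[
  \amp M = \sup \{\, i \mid \H_i(M) \neq 0 \,\} - \inf \{\, i \mid \H_i(M) \neq 0 \,\}.
\]
Iversen \cite{Iversen} deduced from the New Intersection Theorem that
\begin{equation}
\label{equ:Iversen}
  \amp (X \LT_R L) \geq \amp X
\end{equation}
when $R$ is a local commutative noetherian ring, $X$ has finitely generated homology, and $L \not\cong 0$ is a perfect complex.

J\o rgensen \cite[thm.\ 4.1]{J} extended this to compact DG modules $L$ over a chain Differential Graded Algebra (DGA) $R$. The case $X = R$ is his main result, $\amp L \geq \amp R$. He assumes that $R$ is an algebra over a local commutative noetherian ring $A$ and that $A \rightarrow \H_0(R)$ is surjective.

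Later work treats commutative rings and commutative DGAs. Foxby and Iyengar \cite{FI} allowed unbounded $X$ over rings. Yang \cite[prop.\ 4.1]{Yang} proved \eqref{equ:Iversen} over commutative noetherian local DGAs with no ground ring. In 2026, Christensen, Ferraro, and Holm \cite[cor.\ 2.9]{CFH} allowed $L$ to be derived complete of finite flat dimension over a ring, and Ferraro and Nason \cite{FN} did the same over commutative DGAs.

In all these results, each element of $\H_0(R)$ has a central representative in $R$, and the homology modules of $X$ are finitely generated. The three Theorems below show what happens without these assumptions.

\medskip
\noindent
{\em First main Theorem. }
Call a chain DGA {\em central} if $\H_0(R)$ lies in the centre of $\H(R)$. This is a condition on homology alone.

\noindent
{\bf Theorem A. }
{\em
Let $R$ be a central chain DGA over $\mathbb Z$. Assume that $S = \H_0(R)$ is local noetherian and that $\H(R)$ is a finitely generated $S$-module. Let $\fq$ be an associated prime of the top homology of $R$, and let $B$ be a balanced big Cohen-Macaulay module over $S/\fq$. Then each compact $L \not\cong 0$ satisfies
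\[
  \amp L \;\geq\; \amp R + \amp (B \LT_R L) \;\geq\; \amp R.
\]
If $S$ is Cohen-Macaulay and the top homology of $R$ has full support, then the same holds with $B = S$.
}

Such a module $B$ always exists. Theorem A improves \cite[thm.\ A]{J} in both hypothesis and conclusion. Example \ref{exa:Jacobi} shows that it covers DGAs which are not quasi-isomorphic to any of those in \cite{FN}, \cite{J}, or \cite{Yang}. It is a special case of Theorem \ref{thm:central}, which improves \eqref{equ:Iversen} in the same two ways for every bounded $X$ with finitely generated homology, and which includes the derived complete $L$ of \cite{CFH} and \cite{FN}.

\medskip
\noindent
{\em Second main Theorem. }
One might expect that it is enough for $\H_0(R)$ to be commutative and local. This is false. If a ground ring is kept but surjectivity and centrality are dropped, the worst possible failure can be determined exactly.

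\noindent
{\bf Theorem B. }
{\em
Let $A$ be a local commutative noetherian ring of Krull dimension $d$. Let $R$ be a chain DGA over $A$ such that $\H(R)$ is a finitely generated $A$-module and $\H_0(R)$ is a local ring, possibly noncommutative. Then each compact $L \not\cong 0$ satisfies
\[
  \amp L \geq \amp R - \max \{ 0, d-2 \}.
\]
For every regular local $A$ there are $R$ and $L$ giving equality. When $d = 3$, they can be chosen with $\H_0(R)$ commutative.
}

\medskip
\noindent
{\em Third main Theorem. }
When $\H_0(R)$ is commutative and local, call a DG module {\em torsion} if each element of the maximal ideal acts locally nilpotently on its homology.

\noindent
{\bf Theorem C. }
{\em
Let $R$ be a central chain DGA for which $\H_0(R)$ is a local ring of positive characteristic. Let $X \not\cong 0$ be a torsion DG right-$R$-module with bounded homology, and let $L \not\cong 0$ be compact. Then
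\[
  \amp (X \LT_R L) \geq \amp X.
\]
The statement is false in characteristic zero, even when $R$ is a local noetherian ring containing $\mathbb Q$.
}

Over a local noetherian ring, the case $X = \RG_{\fm} N$ reads
\[
  \amp \RG_{\fm} (N \LT_R L) \geq \amp \RG_{\fm} N.
\]
For $N$ with finitely generated homology, this is the form of the Intersection Theorem studied in \cite{CFH}. So for perfect $L$, finite generation of $N$ can be dropped in positive characteristic, but not in characteristic zero. The same counterexample shows that finite generation of $\H(R)$ in Theorem A cannot be weakened to derived completeness; see Remark \ref{rmk:complete}.

\medskip
\noindent
{\em Comments and connections. }
Over a commutative DGA, a standard technique is to pass to $S = \H_0(R)$ by applying $S \LT_R -$ or $\RHom_R(S,-)$ to $X \LT_R L$; see \cite{FN}, \cite{Shaul}, \cite{Yang}. The proof in \cite{J} instead localizes $X \LT_R L$ over the ground ring. Neither is possible for a general central DGA, because $X \LT_R L$ is only a complex of abelian groups. The substitute is the formula
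\[
  \sup (X \LT_R L) = \sup \bigl( \RHom_{R^{\opp}}(S,X) \LT_S (S \LT_R L) \bigr),
\]
which is proved by filtering $X$ before taking the tensor product.

Over $S$, the tools are classical: depth formulae and big Cohen-Macaulay modules as used by Foxby \cite{Foxby} and Hochster \cite{Hochster}, and the Frobenius functor of Peskine and Szpiro \cite{PS}. The inequality in Theorem B uses the argument of \cite[lem.\ 2.3]{J}, and most of the work there goes into the examples. The counterexample in Theorem C starts from a generic complex of length two, as does Heitmann's counterexample to rigidity \cite{Heitmann}.

Amplitudes are estimated here only for bounded $X$, so the statements on unbounded $X$ in \cite{CFH}, \cite{FN}, and \cite{FI} are not generalized. Nor is \cite[thm.\ B]{J} on injective dimension. The mixed characteristic case of Theorem C is left open.

Section \ref{sec:background} fixes conventions, and Sections \ref{sec:estimates} and \ref{sec:reduction} contain the tools. Theorems A, B, and C are proved in Sections \ref{sec:A}, \ref{sec:B}, and \ref{sec:C}.

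\section{Background}
\label{sec:background}

\begin{Notation}
Throughout, $R$ is a chain DGA, meaning $R_i = 0$ for $i < 0$. It is a DGA over $\mathbb Z$ unless a ground ring is named. Write $S = \H_0(R)$.

The derived categories of DG left- and right-$R$-modules are $\D(R)$ and $\D(R^{\opp})$, and $\Dc(R)$ consists of the compact objects. The symbols $\sup$ and $\inf$ refer to homology, with $\sup 0 = -\infty$ and $\inf 0 = \infty$. An object $X$ is bounded above if $\sup X < \infty$ and bounded below if $\inf X > -\infty$. Among the objects with each homology module finitely generated over $S$, those which are bounded above form $\Dfgm$ and those which are bounded form $\Dfgb$. Soft truncations are written $\tau_{\geq j}$ and $\tau_{\leq j}$.

For $L$ in $\D(R)$, set $\overline{L} = S \LT_R L$. A complex $Y$ of right-$S$-modules is a DG module via $R \rightarrow S$, and $Y \LT_R L \cong Y \LT_S \overline{L}$.

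Over a local commutative noetherian ring $Q$ with residue field $k$, set $\depth_Q Y = -\sup \RHom_Q(k,Y)$. The residue field at a prime $\fp$ is $k(\fp)$.
\end{Notation}

\begin{Remark}
Three standard facts will be used. If $X$, $L$, $N$ are bounded below and $Y$ is bounded above, then
\begin{align}
\label{equ:inf}
  \inf (X \LT_R L) & \geq \inf X + \inf L, \\
\label{equ:sup}
  \sup \RHom_R(N,Y) & \leq \sup Y - \inf N.
\end{align}
For non-zero objects, the homology in the degree given by the right hand side is $\H_{\inf X}(X) \otimes_S \H_{\inf L}(L)$, respectively $\Hom_S(\H_{\inf N}(N),\H_{\sup Y}(Y))$.

If $Q$ is a commutative noetherian ring, $N$ a finitely generated module, $Y$ a complex bounded above, and $F$ a bounded complex of flat modules, then by \cite[(A.4.23)]{LWC},
\begin{equation}
\label{equ:eval}
  \RHom_Q(N,Y) \otimes_Q F \cong \RHom_Q(N,Y \otimes_Q F).
\end{equation}
\end{Remark}

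\begin{Notation}
Say that $L$ has {\em finite flat dimension} if it is bounded below and $\overline{L}$ is isomorphic to a bounded complex of flat $S$-modules.

Compact objects have this property. If $S$ is local, possibly noncommutative, and $L \not\cong 0$ is compact, then $\overline{L}$ is isomorphic to a {\em minimal complex} $F$. This is a bounded complex of finitely generated free modules whose differentials have entries in the radical of $S$. Its lowest non-zero term is in degree $\inf L$, by \eqref{equ:inf} and Nakayama's Lemma. The degree of its highest non-zero term is denoted $\pd L$.
\end{Notation}

\begin{Remark}
A module $B$ over a local commutative noetherian ring $(Q,\fn)$ is {\em balanced big Cohen-Macaulay} if $\fn B \neq B$ and every system of parameters is a $B$-regular sequence. Every such $Q$ has one. Big Cohen-Macaulay modules exist by Hochster \cite{Hochster} and Andr\'e \cite{Andre}, and they become balanced upon completion by \cite[cor.\ 8.5.3]{BH}.
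\end{Remark}

The following Setup is in force only where it is cited.

\begin{Setup}
\label{set:central}
The DGA $R$ is central, $S$ is local noetherian with residue field $k$, and each $\H_j(R)$ is finitely generated over $S$.
\end{Setup}

\section{Homological estimates}
\label{sec:estimates}

\begin{Lemma}
\label{lem:top}
Let $L$ in $\D(R)$ be bounded below with $\overline{L} \cong F$, where $F$ is a bounded complex of flat modules in degrees $\leq n$. Let $X \not\cong 0$ in $\D(R^{\opp})$ be bounded above, and set $s = \sup X$ and $M = \H_s(X)$.
\begin{enumerate}
\item $\sup (X \LT_R L) \leq s + n$.
\item $\H_i(M \otimes_S F)$ embeds into $\H_{s+i}(X \LT_R L)$ for $i \geq n-1$.
\item Suppose that $S$ is local, $L \not\cong 0$ is compact, and $F$ is minimal. If some $y \neq 0$ in $M$ is annihilated by all entries of the differentials of $F$, then $\sup (X \LT_R L) = s + \pd L$.
\end{enumerate}
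\end{Lemma}

\begin{proof}
(1) This is clear when $X$ has a single homology module, and follows for bounded $X$ from the truncation triangles. In general, $X$ is the union of its DG submodules $\tau_{\geq -j}X$. Homology and tensoring with a semi-free resolution of $L$ both commute with this union.

(2) Tensor the triangle $\Sigma^s M \rightarrow X \rightarrow \tau_{\leq s-1}X \rightarrow$ with $L$. By (1), the third term then has no homology in degrees $\geq s+n$.

(3) Take $n = \pd L$ and a basis element $e$ of $F_n$. Then $y \otimes e$ is a non-zero element of $\H_n(M \otimes_S F)$. Now use (1) and (2).
\end{proof}

The next two Lemmas are known; they go back to Foxby \cite{Foxby} and Bass \cite{Bass}. Proofs are included for the precise forms needed.

\begin{Lemma}
\label{lem:Foxby}
Let $Q$ be a commutative noetherian ring, $Y$ a complex bounded above, and $F$ a bounded complex of flat modules. Then
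\[
  \sup (Y \otimes_Q F) = \sup \{\, \sup (k(\fp) \otimes_Q F) - \depth_{Q_{\fp}} Y_{\fp} \mid \fp \in \operatorname{Spec} Q \,\}.
\]
\end{Lemma}

\begin{proof}
Set $Z = Y \otimes_Q F$. By \eqref{equ:sup}, $\sup Z \geq \sup \RHom_{Q_{\fp}}(k(\fp),Z_{\fp})$ for each $\fp$. If $Z \not\cong 0$, equality holds at any associated prime of the top homology. By \eqref{equ:eval},
\[
  \RHom_{Q_{\fp}}(k(\fp),Z_{\fp}) \cong \RHom_{Q_{\fp}}(k(\fp),Y_{\fp}) \otimes_{k(\fp)} (k(\fp) \otimes_Q F),
\]
and suprema add under tensor products over a field.
\end{proof}

\begin{Lemma}
\label{lem:Bass}
Let $Q$ be a commutative noetherian ring, let $Y \not\cong 0$ be in $\Dfgm(Q)$, and let $\fq$ be in $\Ass \H_{\sup Y}(Y)$. Then each prime $\fp \supseteq \fq$ satisfies
\[
  \depth_{Q_{\fp}} Y_{\fp} \leq \height (\fp/\fq) - \sup Y.
\]
\end{Lemma}

\begin{proof}
There is equality for $\fp = \fq$. So it suffices to show that depth grows by at most one along an inclusion $\fp' \subset \fp$ of adjacent primes.

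Localize at $\fp$, let $i = \depth_{Q_{\fp'}} Y_{\fp'}$ be finite, and pick $x$ in $\fp \setminus \fp'$. The module $E = \Ext^i_Q(Q/\fp',Y)$ is finitely generated and non-zero, so $E/xE \neq 0$. This quotient embeds into $\Ext^{i+1}_Q(Q/(\fp',x),Y)$. Since $Q/(\fp',x)$ has finite length, $\Ext^{i+1}_Q(k(\fp),Y) \neq 0$.
\end{proof}

\section{Reduction to degree zero homology}
\label{sec:reduction}

In this Section, $R$ is central. Write $H_j = \H_j(R)$ and $I_j = \tau_{\geq j}R$. The $I_j$ are two-sided DG ideals with $I_0 = R$, and there are quasi-isomorphisms of DG bimodules
\[
  I_j/I_{j+1} \rightarrow \Sigma^j H_j.
\]
On each side, $R$ acts on $H_j$ through $S$. Centrality says that the two actions agree.

\begin{Proposition}
\label{pro:sup}
Assume Setup \ref{set:central}. Let $X \not\cong 0$ be in $\Dfgm(R^{\opp})$ and set $X^{\flat} = \RHom_{R^{\opp}}(S,X)$.
\begin{enumerate}
\item $X^{\flat}$ is in $\Dfgm(S)$, and has the same supremum and top homology as $X$.
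\item If $L$ has finite flat dimension, then
\[
  \sup (X \LT_R L) = \sup (X^{\flat} \LT_S \overline{L}).
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $J$ be a semi-injective resolution of $X$. Then $J^{\flat} = \Hom_{R^{\opp}}(S,J)$ is a semi-injective complex over $S$ representing $X^{\flat}$. Set
\[
  X_{(j)} = \Hom_{R^{\opp}}(I_j,J).
\]
This is a DG right-$R$-module through the left action on $I_j$. One has $X_{(0)} \cong X$, and \eqref{equ:sup} gives
\begin{equation}
\label{equ:tail}
  \sup X_{(j)} \leq \sup X - j.
\end{equation}

By adjunction, $\Hom_{R^{\opp}}(H_j,J) = \Hom_S(H_j,J^{\flat})$. The right action of $R$ on this complex factors through $S$, and for $r$ in $S$ centrality gives
\[
  (fr)(h) = f(rh) = f(hr) = f(h)r.
\]
So it is the usual action of $S$ on $\Hom_S(H_j,J^{\flat})$. The inclusions $I_{j+1} \subseteq I_j$ therefore give distinguished triangles in $\D(R^{\opp})$,
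\begin{equation}
\label{equ:tower}
  G_j \rightarrow X_{(j)} \rightarrow X_{(j+1)} \rightarrow,
  \qquad G_j = \Sigma^{-j} \RHom_S(H_j,X^{\flat}).
\end{equation}
Note that $G_0 = X^{\flat}$.

(1) The supremum and top homology are given by \eqref{equ:sup}. For finite generation, use descending induction, and suppose that $\H_i(X^{\flat})$ is finitely generated for $i > t$. In degrees $> t$, the homology of $G_j$ is unchanged if $X^{\flat}$ is replaced by $\tau_{\geq t+1}X^{\flat}$, so it is finitely generated. By \eqref{equ:tail} and \eqref{equ:tower}, so is $\H_{t+1}(X_{(1)})$. The exact sequence of $S$-modules
\[
  \H_{t+1}(X_{(1)}) \rightarrow \H_t(X^{\flat}) \rightarrow \H_t(X)
\]
completes the induction.

(2) Set $\sigma = \sup (X^{\flat} \LT_S \overline{L})$, which may be $-\infty$. By \eqref{equ:eval},
\[
  G_j \LT_R L \cong G_j \LT_S \overline{L} \cong \Sigma^{-j} \RHom_S(H_j, X^{\flat} \LT_S \overline{L}),
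\]
and this has supremum $\leq \sigma - j$. Hence
\[
  \H_i(X_{(j)} \LT_R L) \rightarrow \H_i(X_{(j+1)} \LT_R L)
\]
is injective for $i \geq \sigma$ and $j \geq 1$. For fixed $i$ these groups vanish when $j \gg 0$, by \eqref{equ:tail} and Lemma \ref{lem:top}(1). So $\H_i(X_{(1)} \LT_R L) = 0$ for all $i \geq \sigma$. The triangle for $j = 0$ now gives $\H_i(X^{\flat} \LT_S \overline{L}) \cong \H_i(X \LT_R L)$ for all $i \geq \sigma$.
\end{proof}

The dual statement needs no finiteness.

\begin{Proposition}
\label{pro:inf}
Let $R$ be central. Let $X$ in $\D(R^{\opp})$ and $L$ in $\D(R)$ be bounded below, and set $\overline{X} = X \LT_R S$.
\begin{enumerate}
\item If $S$ is local and $X$ is torsion, then $\overline{X}$ is torsion.
\item $\inf (X \LT_R L) = \inf (\overline{X} \LT_S \overline{L})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $P$ be a semi-free resolution of $X$ and set $P_{(j)} = P \otimes_R I_j$. Then $P_{(0)} \cong X$ and $\inf P_{(j)} \geq \inf X + j$. There are distinguished triangles in $\D(R^{\opp})$,
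\[
  P_{(j+1)} \rightarrow P_{(j)} \rightarrow \Sigma^j (\overline{X} \LT_S H_j) \rightarrow,
\]
where by centrality the third term has its usual $S$-structure.

(1) Suppose that $\H_i(\overline{X})$ is torsion for $i < t$. Then so is $\H_i(\overline{X} \LT_S H_j)$ for $i < t$ and all $j$, and hence so is $\H_{t-1}(P_{(1)})$. The exact sequence $\H_t(X) \rightarrow \H_t(\overline{X}) \rightarrow \H_{t-1}(P_{(1)})$ shows that $\H_t(\overline{X})$ is torsion. Ascending induction finishes the proof.

(2) Set $\iota = \inf (\overline{X} \LT_S \overline{L})$. After tensoring with $L$, the third term of the triangle becomes $\Sigma^j (\overline{X} \LT_S \overline{L}) \LT_S H_j$, which has infimum $\geq \iota + j$. Since $\inf (P_{(j)} \LT_R L)$ tends to $\infty$, it follows that $\inf (P_{(1)} \LT_R L) \geq \iota + 1$. Now use the triangle for $j = 0$.
\end{proof}

\section{Amplitude inequalities over central DGAs}
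\label{sec:A}

\begin{Theorem}
\label{thm:central}
Assume Setup \ref{set:central}. Let $X \not\cong 0$ be in $\Dfgm(R^{\opp})$ with top homology $M$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $B$ is a balanced big Cohen-Macaulay module over $S/\fq$ for some $\fq$ in $\Ass M$.
\item[(b)] $B = S$, the ring $S$ is Cohen-Macaulay, and $M$ has full support.
\end{itemize}
Then each $L$ of finite flat dimension satisfies
\begin{equation}
\label{equ:main}
  \sup (X \LT_R L) \geq \sup X + \sup (B \LT_R L).
\end{equation}
If moreover $X$ is bounded, $L \not\cong 0$, and $k \otimes_S \H_{\inf L}(L) \neq 0$, then
\[
  \amp (X \LT_R L) \geq \amp X + \amp (B \LT_R L) \geq \amp X.
\]
\end{Theorem}

\begin{proof}
Set $s = \sup X$ and $Y = X^{\flat}$. By Proposition \ref{pro:sup}(1), $Y$ is in $\Dfgm(S)$, with supremum $s$ and top homology $M$. The first step is to show that each prime $\fp$ of $S$ satisfies
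\begin{equation}
\label{equ:depths}
  \depth_{S_{\fp}} Y_{\fp} \leq \depth_{S_{\fp}} B_{\fp} - s.
\end{equation}

Consider case (a). If $\fp \not\supseteq \fq$, then $B_{\fp} = 0$ has infinite depth. If $\fp \supseteq \fq$, set $h = \height(\fp/\fq)$. Then $\fp/\fq$ contains $h$ elements which form part of a system of parameters of $S/\fq$. They are a $B$-regular sequence, so $\depth_{S_{\fp}} B_{\fp} \geq h$, and Lemma \ref{lem:Bass} gives \eqref{equ:depths}.

In case (b), pick a minimal prime $\fq \subseteq \fp$. It is in $\Ass M$, and $\height(\fp/\fq) \leq \height \fp = \depth_{S_{\fp}} S_{\fp}$. So Lemma \ref{lem:Bass} applies again.

Next, with $\fp$ running through the primes of $S$,
\begin{align*}
  \sup (X \LT_R L)
  & \stackrel{\rm (i)}{=} \sup (Y \LT_S \overline{L}) \\
  & \stackrel{\rm (ii)}{=} \sup \{\, \sup (k(\fp) \LT_S \overline{L}) - \depth_{S_{\fp}} Y_{\fp} \,\} \\
  & \stackrel{\rm (iii)}{\geq} s + \sup \{\, \sup (k(\fp) \LT_S \overline{L}) - \depth_{S_{\fp}} B_{\fp} \,\} \\
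  & \stackrel{\rm (iv)}{=} s + \sup (B \LT_R L).
\end{align*}
Step (i) is Proposition \ref{pro:sup}(2), steps (ii) and (iv) are Lemma \ref{lem:Foxby}, and step (iii) is \eqref{equ:depths}. This proves \eqref{equ:main}.

Under the extra hypotheses, each of $\H_{\inf X}(X)$, $B$, and $\H_{\inf L}(L)$ surjects onto $k$. Hence \eqref{equ:inf} gives
\[
  \inf (X \LT_R L) = \inf X + \inf L, \qquad \inf (B \LT_R L) = \inf L.
\]
In particular $B \LT_R L \not\cong 0$, so its amplitude is non-negative. Subtracting $\inf X + \inf L$ from \eqref{equ:main} completes the proof.
\end{proof}

\begin{proof}[Proof (of Theorem A)]
The lowest homology module of a compact $L \not\cong 0$ is finitely generated, so $k \otimes_S \H_{\inf L}(L) \neq 0$. Apply Theorem \ref{thm:central} with $X = R$.
\end{proof}

\begin{Remark}
The condition $k \otimes_S \H_{\inf L}(L) \neq 0$ also holds when $\H_{\inf L}(L)$ is derived complete, by Nakayama's Lemma for such modules. So for bounded $X$, Theorem \ref{thm:central} contains the versions of \eqref{equ:Iversen} in \cite{CFH}, \cite{FN}, \cite{J}, and \cite{Yang}.
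\end{Remark}

\begin{Example}
\label{exa:Jacobi}
A Massey type product shows that centrality in homology cannot always be realized on chains. Let $R$ be central and let $x_1,x_2,x_3$ be in $R_0$. Choose $u_1,u_2,u_3$ in $R_1$ with
\begin{equation}
\label{equ:u}
  \partial u_1 = [x_2,x_3], \quad \partial u_2 = [x_3,x_1], \quad \partial u_3 = [x_1,x_2].
\end{equation}
By the Jacobi identity, $\theta = \sum_i [x_i,u_i]$ is a cycle. By centrality, its class is independent of the $u_i$.

If $x_1$ is changed by $\partial z$, then $u_2$ and $u_3$ can be changed by $[x_3,z]$ and $[z,x_2]$, and $\theta$ changes by $\partial(zu_1 + u_1z)$. So the class of $\theta$ depends only on the classes of the $x_i$, and it is respected by quasi-isomorphisms. It vanishes if those classes have central representatives, as they do in \cite{FN}, \cite{J}, and \cite{Yang}.

Now take the free graded Lie algebra over $\mathbb Q$ on $x_1,x_2,x_3$ of degree $0$ and weight $1$ and $u_1,u_2,u_3$ of degree $1$ and weight $2$, with differential \eqref{equ:u}. Let $\mathfrak g$ be its quotient by the part of weight $\geq 4$. In weight $2$, the differential is bijective. In weight $3$, it maps a space of dimension $9$ onto one of dimension $8$. So $\H(\mathfrak g)$ is abelian with basis $x_1,x_2,x_3,\theta$.

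Let $R$ be the completion by weight of the enveloping algebra $U\mathfrak g$. Since $\H(U\mathfrak g) \cong U\H(\mathfrak g)$ by \cite[thm.\ 21.7]{FHT},
\[
  \H(R) \cong \mathbb Q[[x_1,x_2,x_3]][\theta]/(\theta^2).
\]
Thus Theorem A applies to $R$, and the class of $\theta$ is non-zero. Both statements remain true for $R \ltimes Y$, where $Y$ is any bounded complex of finitely generated $S$-modules in positive degrees.
\end{Example}

\section{Amplitude inequality over local DGAs}
\label{sec:B}

In this Section, $(A,\fm,k)$ is a local commutative noetherian ring.

\begin{Theorem}
\label{thm:local}
Let $R$ be a chain DGA over $A$ such that each $\H_j(R)$ is finitely generated over $A$ and $S$ is local, possibly noncommutative. Let $X \not\cong 0$ be in $\Dfgb(R^{\opp})$ and let $L \not\cong 0$ be in $\Dc(R)$. With $d = \dim_A \H_{\sup X}(X)$,
\[
  \amp (X \LT_R L) \geq \amp X - \max \{ 0,d-2 \}.
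\]
\end{Theorem}

\begin{proof}
Suspend $L$ so that $\inf L = 0$. Set $n = \pd L$, $s = \sup X$, and $M = \H_s(X)$, and let $F \cong \overline{L}$ be minimal. Over a local ring, the tensor product of two non-zero finitely generated modules is non-zero. So $\inf (X \LT_R L) = \inf X$, and only the supremum needs to be estimated.

If $n \leq 1$, then Lemma \ref{lem:top}(2) embeds $\H_0(M \otimes_S F) \neq 0$ into $\H_s(X \LT_R L)$. Hence $\sup (X \LT_R L) \geq s$.

If $n \geq 2$, consider the DG right-$R$-module $T = \RHom_A(k,X)$. It is bounded above, and $\sup T \geq s - d$ by Lemma \ref{lem:Bass}. Its top homology has finite length, so contains a non-zero element annihilated by the radical of $S$. Since $L$ is compact, $\RHom_A(k,X \LT_R L) \cong T \LT_R L$. Hence \eqref{equ:sup} and Lemma \ref{lem:top}(3) give
\[
  \sup (X \LT_R L) \geq \sup (T \LT_R L) = \sup T + n \geq s - (d-2). \qedhere
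\]
\end{proof}

The examples will be built from diagrams of complexes. A {\em triple} consists of chain maps
\[
  X_1 \stackrel{u}{\longrightarrow} X_2 \stackrel{v}{\longrightarrow} X_3
\]
and a null homotopy of $vu$. These data give a chain map $\operatorname{cone}(u) \rightarrow X_3$, whose cone is the {\em total complex} of the triple. Its underlying graded module is $\Sigma^2 X_1 \oplus \Sigma X_2 \oplus X_3$. Total complexes commute with direct sums of triples.

\begin{Lemma}
\label{lem:realize}
Let $A$ be regular. Let $X$ be a bounded complex of finitely generated free $A$-modules with $\sup X = 0$, and let $\Lambda$ be a local $A$-subalgebra of $\H_0 \End_A(X)$. Suppose that there is a triple
\[
  X \stackrel{u}{\longrightarrow} X^b \stackrel{v}{\longrightarrow} X^c
\]
with $c \geq 1$, such that all components of $u$ and $v$ represent elements of the radical of $\Lambda$, and such that the total complex $T$ has $\sup T \leq -\delta$.

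Then there is a chain DGA $R$ over $A$, with $\H(R)$ finitely generated over $A$ and $\H_0(R) = \Lambda^{\opp}$, and there is an $L \not\cong 0$ in $\Dc(R)$ with $\amp L \leq \amp R - \delta$.
\end{Lemma}

\begin{proof}
Let $E \subseteq \End_A(X)$ be the DG subalgebra consisting of all maps of positive degree and, in degree $0$, the chain maps with class in $\Lambda$. Then $\H_0(E) = \Lambda$, and $X$ is a DG left-$E$-module.

The components of $u$, $v$, and the homotopy lie in $E$, so they define a triple $E \rightarrow E^b \rightarrow E^c$ of DG right-$E$-modules. Its total complex $P$ is semi-free and compact, and $P \otimes_E X \cong T$. Also $\H_0(P) = \Lambda^c/v\Lambda^b \neq 0$, so $\inf P = 0$.

Let $J$ be a bounded injective resolution of $A$ and set
\[
  N = X \otimes_A \Hom_A(\Lambda,J).
\]
This is a DG $E$-bimodule, with $E$ acting from the left on $X$ and from the right, through $\Lambda$, on the second factor. Over $A$ it represents $\RHom_A(\Lambda,X)$, so $\H(N)$ is finitely generated. As $\H_0(X)$ is a non-zero $\Lambda$-module, $\Hom_A(\Lambda,\H_0(X)) \neq 0$, whence $\sup N = 0$. On the other hand, $P \otimes_E N \cong \RHom_A(\Lambda,T)$ has supremum $\leq -\delta$.

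For $t \gg 0$, the trivial extension $E' = E \ltimes \Sigma^t N$ is a chain DGA with $\H_0(E') = \Lambda$ and $\amp E' = t$. The compact DG right-$E'$-module
\[
  L = P \otimes_E E' = P \oplus \Sigma^t (P \otimes_E N)
\]
then has $\inf L = 0$ and $\sup L \leq t - \delta$. Take $R = (E')^{\opp}$.
\end{proof}

In the next two Examples, $A$ is regular of dimension $d$, and $K$ is the Koszul complex on a regular system of parameters $x_1,\ldots,x_d$.

\begin{Example}
\label{exa:commutative}
Let $d = 3$. This Example achieves $\delta = 1$ with $\Lambda$ commutative.

Let $X$ be $K_2 \rightarrow K_1$, placed in degrees $0$ and $-1$. Then $\H_0(X) \cong K_3 = A$ and $\H_{-1}(X) \cong \fm$, so there is a triangle
\[
  A \rightarrow X \rightarrow \Sigma^{-1}\fm \rightarrow.
\]
An endomorphism of $X$ which vanishes on homology factors through a morphism $\Sigma^{-1}\fm \rightarrow A$, and $\Ext^1_A(\fm,A) = \Ext^2_A(k,A) = 0$. So the action on homology embeds $\H_0 \End_A(X)$ into $\End_A(A) \times \End_A(\fm) = A \times A$.

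Choose $\lambda_i : K_2 \rightarrow K_3$ with $\lambda_i \partial_3 = x_i$. The chain map which is $\partial_3 \lambda_i$ in degree $0$ and zero in degree $-1$ represents $(x_i,0)$. Hence $\H_0 \End_A(X)$ contains the commutative local ring
\[
  \Lambda = \{\, (\alpha,\beta) \in A \times A \mid \alpha - \beta \in \fm \,\}.
\]

View $\partial_3$ and $\partial_2$ as matrices, and consider the matrices $(\partial_3,0)$ and $(\partial_2, x_1 \cdot \operatorname{id})$ over the radical of $\Lambda$. Their composite is zero. Lift them to chain maps and choose a null homotopy, to get a triple $X \rightarrow X^3 \rightarrow X^3$. Truncating $X$ gives a triangle $T' \rightarrow T \rightarrow T'' \rightarrow \Sigma T'$ for the total complex $T$, where
\begin{align*}
  T' & = (K_3 \rightarrow K_2 \rightarrow K_1) \cong \fm, \\
  T'' & = \Sigma^{-1}(\fm \stackrel{0}{\longrightarrow} \fm^{\oplus 3} \stackrel{x_1}{\longrightarrow} \fm^{\oplus 3})
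  \cong \Sigma \fm \oplus \Sigma^{-1}(\fm/x_1\fm)^{\oplus 3}.
\end{align*}

The component $\Sigma \fm \rightarrow \Sigma \fm$ of the connecting morphism is multiplication by some $\alpha$ in $A$. Since $T$ consists of free modules in degrees $\leq 2$ and $A$ has depth $3$, the local cohomology $\H^0_{\fm}(T)$ is zero. So the connecting morphism is injective on $\H^0_{\fm}$, and $\alpha$ is injective on $\H^0_{\fm}(\Sigma \fm) = \H^1_{\fm}(\fm) \cong k$. Thus $\alpha$ is a unit, and $T \cong \Sigma^{-1}(\fm/x_1\fm)^{\oplus 3}$ has supremum $-1$.
\end{Example}

\begin{Example}
\label{exa:sharp}
Let $d \geq 3$. This Example achieves $\delta = d-2$.

{\em Step 1: A triple with the right total complex. }
For $0 \leq j \leq d-2$, let $W_j$ be the complex $K_j \rightarrow \cdots \rightarrow K_0$ with $K_j$ in degree $0$. Thus $W_0 = A$. For $1 \leq j \leq d-2$, the projection $W_j \rightarrow K_j$ has kernel isomorphic to $\Sigma^{-1}W_{j-1}$. This gives a triple
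\[
  W_j \rightarrow K_j \rightarrow W_{j-1}
\]
whose second map is $\pm\partial_j$ and whose total complex is acyclic. There is also the triple $K_d \rightarrow K_{d-1} \rightarrow W_{d-2}$ given by $\partial_d$, $\partial_{d-1}$, and the zero homotopy. Its total complex is $\Sigma^{2-d}K \cong \Sigma^{2-d}k$.

Identify $K_d$ with $W_0$, and set $Y = W_1 \oplus \cdots \oplus W_{d-2}$ and $b = 2^d - 2$. The sum of these triples is a triple
\begin{equation}
\label{equ:core}
  A \oplus Y \stackrel{f}{\longrightarrow} A^b \stackrel{g}{\longrightarrow} A \oplus Y
\end{equation}
with total complex $\Sigma^{2-d}k$. Both $g$ and $f|_A$ vanish modulo $\fm$.

{\em Step 2: Making the three terms powers of one complex. }
Set $c = b^2$ and
\[
  Z_1 = \Sigma^{-1}(A^{c-1} \oplus Y^{bc-1}), \qquad Z_{i+1} = \Sigma^{-1} Z_i^{bc}.
\]
Then $Z_i$ lies in degrees $\leq -i$. Put $V = Z_1 \oplus \cdots \oplus Z_{d-2}$ and $Z = Y \oplus V$. By construction,
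\begin{equation}
\label{equ:count}
  Z^{bc} \oplus A^c \cong (A \oplus Y) \oplus \Sigma V \oplus Z_{d-2}^{bc}.
\end{equation}
Let $X = X' \oplus X'' \oplus A$ with $X' = Z^b$ and $X'' = Z$. Then $\sup X = 0$. Define a triple $X \rightarrow X^b \rightarrow X^c$ as the sum of three triples,
\[
  \begin{array}{ccccc}
    X' & \stackrel{\operatorname{id}}{\longrightarrow} & (X'')^b & \longrightarrow & 0, \\
    0 & \longrightarrow & (X')^b & \stackrel{\operatorname{id}}{\longrightarrow} & (X'')^c, \\
    X'' \oplus A & \longrightarrow & A^b & \longrightarrow & (X')^c \oplus A^c.
  \end{array}
\]
The third row is defined using $X'' \oplus A = (A \oplus Y) \oplus V$ and \eqref{equ:count}. It is the sum of \eqref{equ:core}, the triple $V \rightarrow 0 \rightarrow \Sigma V$ whose homotopy gives the identity of $\Sigma V$, and the triple $0 \rightarrow 0 \rightarrow Z_{d-2}^{bc}$.

Discarding acyclic summands, the total complex is $T \cong \Sigma^{2-d}k \oplus Z_{d-2}^{bc}$. So $\sup T = 2-d$.

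{\em Step 3: The local ring. }
The differential of $X$ vanishes modulo $\fm$, so $\H_0 \End_A(X)$ acts on $k \otimes_A X$. Consider the flag in $k \otimes_A X$ induced by
\[
  X \supseteq X'' \oplus A \supseteq A \supseteq 0.
\]
Let $\Lambda$ consist of the classes which preserve this flag and act on all three quotients by the same scalar. The scalar defines a ring homomorphism $\Lambda \rightarrow k$.

A class with non-zero scalar is an automorphism of $X$ by Nakayama's Lemma. Its inverse is a polynomial in it by the Cayley-Hamilton Theorem, and so lies in $\Lambda$. Hence $\Lambda$ is local, and its radical is the kernel of $\Lambda \rightarrow k$.

Modulo $\fm$, every component of the two maps in the triple sends $X'$ into $X''$, sends $X''$ into $A$, and kills $A$. So all the components represent elements of the radical.
\end{Example}

\begin{proof}[Proof (of Theorem B)]
The inequality follows from Theorem \ref{thm:local} with $X = R$. For $d \leq 2$, equality holds for $L = R = A$. For $d \geq 3$, Lemma \ref{lem:realize} and Example \ref{exa:sharp} give $R$ and $L$ with $\amp L \leq \amp R - (d-2)$, so equality holds. For $d = 3$, Example \ref{exa:commutative} can be used instead, and then $\H_0(R)$ is commutative.
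\end{proof}

\section{Amplitude inequality for torsion objects}
\label{sec:C}

\begin{Lemma}
\label{lem:Frobenius}
Let $(Q,\fn)$ be a local commutative noetherian ring of prime characteristic $p$. Let $Y \not\cong 0$ be a torsion complex which is bounded below, and let $G$ be a minimal complex with highest non-zero term $G_n$. Then
\[
  \inf (Y \otimes_Q G) \leq \inf Y + n.
\]
\end{Lemma}

\begin{proof}
For a power $q$ of $p$, let $G^{[q]}$ be the complex obtained by raising all matrix entries of $G$ to the $q$'th power. Write $(-)^* = \Hom_Q(-,Q)$, and let $(-)^{\vee}$ be the Matlis dual. Then $Y^{\vee}$ is bounded above, and
\[
  \inf (Y \otimes_Q G) = -\sup (Y^{\vee} \otimes_Q G^*).
\]
By Lemma \ref{lem:Foxby}, the right hand side depends on $G$ only through the numbers $\sup (k(\fp) \otimes_Q G^*)$. Replacing $G$ by $G^{[q]}$ extends scalars in $k(\fp) \otimes_Q G^*$ along an endomorphism of the field $k(\fp)$, and this does not change the numbers. Hence
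\begin{equation}
\label{equ:Frobenius}
  \inf (Y \otimes_Q G) = \inf (Y \otimes_Q G^{[q]}).
\end{equation}

Since $Y$ has torsion homology, $Y \cong \RG_{\fn} Y$; see \cite[sec.\ 3]{Lipman}. So $Y$ can be taken to consist of $\fn$-torsion modules. Let $y$ be a cycle of degree $\inf Y$ which is not a boundary, choose $q$ with $\fn^q y = 0$, and let $e$ be a basis element of $G_n$.

Then $y \otimes e$ is a cycle in $Y \otimes_Q G^{[q]}$. It is not a boundary, because its image in the quotient complex $Y \otimes_Q \Sigma^n G_n$ is not. So $\inf (Y \otimes_Q G^{[q]}) \leq \inf Y + n$, and \eqref{equ:Frobenius} gives the result.
\end{proof}

\begin{Proposition}
\label{pro:Bott}
Let $\BK$ be a field of characteristic zero. Let $a$ and $b$ be a $4 \times 2$ and a $2 \times 4$ matrix of indeterminates of weight $1$. Set $P = \BK[a,b]/(ba)$, and consider the complex in degrees $2,1,0$,
\[
  F = \bigl( P(-2)^2 \stackrel{a}{\longrightarrow} P(-1)^4 \stackrel{b}{\longrightarrow} P^2 \bigr).
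\]
There is a complex $N$ of weight graded $P$-modules, concentrated in degrees $0$ and $-1$ and in weights $\geq -2$, such that $\amp N = 1$, while the homology of $N \otimes_P F$ is non-zero and concentrated in degree $-1$.
\end{Proposition}

\begin{proof}
Let $U \subseteq \operatorname{Spec} P$ be the open subscheme where both $a$ and $b$ have rank $2$. The main point is the following claim.
\begin{equation}
\label{equ:claim}
  \mbox{$\H^0(U,\mathcal O)$ and $\H^1(U,\mathcal O)$ are concentrated in weights $\geq -2$.}
\end{equation}

On $U$, the image of $a$ equals the kernel of $b$. This subbundle defines a morphism $\pi$ from $U$ to the Grassmannian of planes in $\BK^4$. Let $\mathcal Z$ and $\mathcal Q$ be the tautological sub- and quotient bundles. Then $U$ is the scheme of pairs of isomorphisms $\mathcal O^2 \rightarrow \mathcal Z$ and $\mathcal Q \rightarrow \mathcal O^2$. So $\pi$ is a principal $\operatorname{GL}_2 \times \operatorname{GL}_2$-bundle, and in particular affine.

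In characteristic zero, the coordinate ring of this group is a direct sum of irreducible representations. Hence $\pi_* \mathcal O_U$ is a direct sum of copies of the bundles
\[
  \mathbb S_{\beta} \mathcal Q \otimes \mathbb S_{\gamma} \mathcal Z,
\]
where $\mathbb S$ denotes Schur functors, and $\beta_1 \geq \beta_2$ and $\gamma_1 \geq \gamma_2$ are integers. The linear functions of $a$ form copies of $\mathcal Z^*$, and those of $b$ form copies of $\mathcal Q$. So the displayed summand has weight
\[
  w = \beta_1 + \beta_2 - \gamma_1 - \gamma_2.
\]

Set $(r_1,r_2,t_1,t_2) = (\beta_1+3,\beta_2+2,\gamma_1+1,\gamma_2)$, so that $r_1 > r_2$ and $t_1 > t_2$. Bott's Theorem \cite[cor.\ 4.1.9]{Weyman} says that the summand has no cohomology unless these four integers are distinct. In that case, its only cohomology is in the degree equal to the number of pairs $(i,j)$ with $r_i < t_j$.

Each of $r_1 < t_1$ and $r_2 < t_2$ implies $r_2 < t_1$, and hence gives at least two such pairs. So cohomology in degree $0$ or $1$ forces $r_1 > t_1$ and $r_2 > t_2$. Then
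\[
  w = (r_1 - t_1) + (r_2 - t_2) - 4 \geq -2,
\]
which proves \eqref{equ:claim}.

Cover $U$ by finitely many principal open sets defined by homogeneous elements, and let $C$ be the \v{C}ech complex, so that $\H_{-i}(C) = \H^i(U,\mathcal O)$. Let $N$ be the part of $\tau_{\geq -1}C$ of weight $\geq -2$. This is a subcomplex of $P$-modules, and by \eqref{equ:claim} it is quasi-isomorphic to $\tau_{\geq -1}C$.

The complex $F$ is exact on $U$, so $C \otimes_P F$ is acyclic. Therefore
\[
  N \otimes_P F \cong \Sigma^{-1} (\tau_{\leq -2}C) \otimes_P F.
\]
The right hand side has supremum $\leq -1$, and the left hand side has infimum $\geq -1$. So the homology of $N \otimes_P F$ is concentrated in degree $-1$.

Finally, $\H_0(N) \neq 0$ because $U$ is not empty. The weights of $N$ are bounded below, so the graded Nakayama Lemma gives
\[
  \H_{\inf N}(N \otimes_P F) \cong \H_{\inf N}(N) \otimes_P \H_0(F) \neq 0.
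\]
Hence $\inf N = -1$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof (of Theorem C)]
Let $F \cong \overline{L}$ be minimal and set $n = \pd L$. The finitely many entries of $F$ commute and act locally nilpotently on the top homology of $X$, so some non-zero element is annihilated by all of them. Lemma \ref{lem:top}(3) gives
\[
  \sup (X \LT_R L) = \sup X + n.
\]
By Proposition \ref{pro:inf}(2), it remains to prove $\inf (\overline{X} \otimes_S F) \leq \inf X + n$.

As $S$ is local, its characteristic is a power of a prime $p$. Set $Y = \overline{X} \LT_S S/pS$. This is torsion by Proposition \ref{pro:inf}(1), and $\inf Y = \inf X$ because $p$ is nilpotent in $S$.

Take the subring of $S/pS$ generated by the entries of $F$, and localize it at the contraction of the maximal ideal. The result is a local noetherian ring $Q$ of characteristic $p$ with a local homomorphism $Q \rightarrow S/pS$. The complex $F/pF$ is induced from a minimal complex $G$ over $Q$, and $Y$ is torsion over $Q$. So \eqref{equ:inf} and Lemma \ref{lem:Frobenius} give
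\[
  \inf (\overline{X} \otimes_S F) \leq \inf (Y \otimes_S F) = \inf (Y \otimes_Q G) \leq \inf X + n.
\]

For the failure in characteristic zero, take $P$, $F$, and $N$ from Proposition \ref{pro:Bott}. Let $X$ be the weightwise $\BK$-dual of $N$, and let $L = \Hom_P(F,P)$. Then $X \otimes_P L$ is the weightwise dual of $N \otimes_P F$, so
\[
  \amp (X \otimes_P L) = 0 < 1 = \amp X.
\]
The weights of $X$ are bounded above, so each element of $X$ is killed by a power of the irrelevant maximal ideal of $P$. Localizing at this ideal therefore leaves $X$ and $X \otimes_P L$ unchanged, and gives the required counterexample.
\end{proof}

\begin{Remark}
\label{rmk:complete}
In Proposition \ref{pro:Bott}, let $\widehat{P}$ and $\widehat{N}$ be the products of the weight components of $P$ and $N$. This operation is exact and commutes with $- \otimes_P F$. Set
\[
  R = \widehat{P} \ltimes \Sigma^3 \widehat{N}, \qquad L = R \otimes_P F.
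\]
Then $R$ is a commutative chain DGA, and $\H_0(R) = \widehat{P}$ is complete local noetherian. Each $\H_i(R)$ is derived complete, being an inverse limit of modules killed by powers of the maximal ideal. However, the compact DG module $L$ has
\[
  \amp L = 2 < 3 = \amp R.
\]
So in \eqref{equ:Iversen}, derived completeness can replace finite generation for $L$, as shown in \cite{CFH} and \cite{FN}, but not for $X$.
\end{Remark}

\end{document}
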